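# On the structural stability of regularizations of piecewise smooth dynamical systems in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we carry the global regularization theory of Sotomayor and Teixeira from two dimensions to all dimensions. We give a transversality condition on a Filippov system which, for a smooth vector field, is equivalent to structural stability. We show that under this condition every monotone regularization is structurally stable for small $\epsilon$, with a topological type that depends neither on $\epsilon$ nor on the regularizing function. Tangencies of any order, repelling sliding and chaotic recurrent sets are allowed. So are two-folds, provided that their singular canards do not fill a funnel. Then, when there are no two-folds, we show that Filippov solutions and regularized orbits shadow one another for all time with error $O(\epsilon)$. Finally, we prove that the condition is dense among systems of Morse–Smale type, including three-dimensional systems with isolated canards.

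## 1. Introduction

A piecewise smooth dynamical system with one switch has the form

$$\dot x=X^\pm(x)\quad\text{for}\quad \pm f(x)>0,\tag{1.1}$$

where $X^\pm$ are smooth vector fields on an $n$-dimensional manifold. On the switching manifold $\Sigma=\{f=0\}$ the motion is defined by Filippov's convention [9]. Models of dry friction and relay control take this form. Solutions can merge and branch, so (1.1) does not generate a flow. The switch is therefore often replaced by a steep function $\phi(f/\epsilon)$, which gives a differentiable vector field $X_\epsilon$.

Does the phase portrait of $X_\epsilon$ settle down as $\epsilon\to0$? Does it depend on $\phi$, which is rarely known in applications? And how far are its orbits from those of (1.1) over unbounded times?

For $n=2$, Sotomayor and Teixeira [23] gave conditions on (1.1) under which $X_\epsilon$ is structurally stable for all small $\epsilon$. Their theory was developed further by Sotomayor and Machado [22].

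Later work has mostly been local, or has concerned a particular cycle. Llibre and Teixeira [16] treated generic points of $\Sigma$ for $n=3$. Sliding was identified with the slow flow of a singularly perturbed problem in [15], and Bonet and Seara [2] analysed the visible fold. Kristiansen and Hogan [13] used blow up to study two-folds in $\mathbb R^3$. They showed that locally unique primary singular canards persist, whereas a sector of them gives rise to resonances; see also [14].

The structural stability of (1.1) itself is a different problem [11], as is the shadowing of its pseudo-orbits by its own solutions [3]. We know of no global stability theorem for regularizations when $n\ge3$.

There are three obstacles. Sliding produces contraction or expansion at rate $1/\epsilon$, so $X_\epsilon$ has no $C^1$ limit. Tangencies of high order are unavoidable when $n$ is large, so they cannot be treated one at a time. And for $n\ge 3$ two-folds are generic, so that canards can join infinite contraction to infinite expansion.

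Our main aim is to prove a global stability theorem in spite of these obstacles. We work with the adjoint variational equation, whose solutions remain compact at every tangency other than a two-fold. At a two-fold we show that they cannot concentrate, unless there is a funnel of canards.

Several ideas are borrowed. The characterization of structural stability by the absence of bounded covectors goes back to Mañé [17]; see [18] for flows, and [1] for the related stability theory of non-invertible maps. Limits of adjoints of smoothed equations are familiar in optimal control [5, 24]. The scaling near a canard and the resulting Weber equation come from [13, 25].

The paper is organized as follows. Section 2 contains the definitions and the main theorem. Section 3 describes singular canards, and Section 4 reduces the theorem to a statement about the adjoint equation. In Section 5 we prove it when there are no two-folds, and in Section 6 we include two-folds. Shadowing is treated in Section 7 and Morse–Smale systems in Section 8. Sections 9 and 10 contain open problems and conclusions.

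## 2. Preliminaries and problem statement

Let $M$ be a closed Riemannian manifold of dimension $n$, and let $f$ be a smooth function with regular value $0$. Let $X=(X^-,X^+)$ be a pair of smooth vector fields on $M$. Put

$$A=\tfrac12(X^++X^-),\qquad B=\tfrac12(X^+-X^-),\qquad a=Af,\qquad b=Bf .$$

A *solution* is a Lipschitz curve with $\dot x=A+uB$ almost everywhere, where $|u(t)|\le1$ and $u=\operatorname{sign}f(x)$ off $\Sigma$. Every solution extends to all $t\in\mathbb R$, in general not uniquely. We distinguish the following subsets of $\Sigma$:

- the crossing region $\Sigma_{cr}=\{|a|>|b|\}$;
- the attracting and repelling sliding regions $\Sigma_a=\{|a|<-b\}$ and $\Sigma_r=\{|a|<b\}$;
- the set $T=\{a=b=0\}$, where both fields are tangent to $\Sigma$.

We also write $\bar\Sigma_a=\{|a|\le -b,\ b<0\}$ and $\bar\Sigma_r=\{|a|\le b,\ b>0\}$. These two sets, $\Sigma_{cr}$ and $T$ partition $\Sigma$. The sliding vector field is $X_{sl}=A-(a/b)B$. Solutions are locally unique forwards in time outside $T\cup\bar\Sigma_r$, and backwards in time outside $T\cup\bar\Sigma_a$ [9, §10].

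A *transition function* is a nondecreasing $C^1$ function $\phi$ such that

$$\phi(\pm\infty)=\pm1,\qquad |\phi(0)|<1,\qquad \phi'>0\ \text{ where }|\phi|<1,\qquad s\phi'(s)\to0\ \text{ as }|s|\to\infty .$$

This class is convex. It contains $\tanh$, $\frac2\pi\arctan$ and all Sotomayor–Teixeira functions, for which $\phi(s)=\operatorname{sign}s$ when $|s|\ge1$. The regularization of $X$ is

$$X_\epsilon=A+\phi(f/\epsilon)B .$$

Our hypothesis is expressed through the adjoint linearization of (1.1).

**Definition 2.1.** Let $x$ be a solution that avoids $T$ on an open interval $I$. A *costate* along $x$ is a covector $p(t)\in T^*_{x(t)}M$, of locally bounded variation on $I$, with the following properties. Here $\eta=p\cdot B$.

- **(C1)** There is a signed Radon measure $\mu$, supported in $\{t:x(t)\in\Sigma\}$, such that for every smooth vector field $V$
$$d(p\cdot V)=p\cdot\big([A,V]+u[B,V]\big)\,dt-(Vf)\,d\mu .$$
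- **(C2)** $p\cdot(A+uB)=0$ almost everywhere.
- **(C3)** $\eta=0$ almost everywhere on each open interval on which $x\in\Sigma_a\cup\Sigma_r$.
- **(C4)** If $x(t)\in\Sigma$ and $b<0$ there, then $\eta(t-)=\theta\eta(t+)$ for some $\theta\in[0,1]$. If $b>0$, then $\eta(t+)=\theta\eta(t-)$ for some $\theta\in[0,1]$.

Off $\Sigma$ this is the usual adjoint equation. At a crossing it is the adjoint of the saltation rule, and during sliding it is the adjoint of the sliding flow. At a tangency, (C4) interpolates between missing $\Sigma$ and sliding on it.

We call $p$ *bounded* if it is bounded on $\{t:\operatorname{dist}(x(t),T)\ge\delta\}$ for every $\delta>0$. If $T=\emptyset$, this is ordinary boundedness.

**Definition 2.2.** The system $X$ is *transversal* if no solution $x:\mathbb R\to M$ has a non-zero bounded costate on a component of $\{t:x(t)\notin T\}$.

When $\Sigma=\emptyset$, this is equivalent to structural stability (Remark 4.2). In general it follows from the geometric condition that stable and unstable directions span (Proposition 8.3).

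To describe points of $T$, define

$$\alpha=(A+uB)a,\qquad \beta=(A+uB)b,\qquad g=Ba+uBb,\qquad \Phi=\alpha+u\beta .$$

These are functions of $(x,u)$, and we omit $x$ when it is a given point of $T$. Note that $\Phi(\pm1)=X^\pm X^\pm f$, that $\Phi$ has degree at most two in $u$, and that $\Phi'=\partial_u\Phi=\beta+g$.

**Definition 2.3.** A point $q\in T$ is a *two-fold* if $\Phi(\pm1)\ne0$ and $D=(Aa)(Bb)-(Ba)(Ab)\neq0$ at $q$. The two-fold has *no funnel* if $\Phi'(u_0)>0$ at every root $u_0\in(-1,1)$ of $\Phi$ with $\beta(u_0)>0$. It has *no sector* if $\beta(u_0)\Phi'(u_0)>0$ at every root in $(-1,1)$.

Our main result is the following.

**Theorem 2.4.** *Let $X$ be transversal, and suppose that every point of $T$, if there is any, is a two-fold with no funnel. Let $\phi_0,\phi_1$ be transition functions. Then there are $\epsilon_0>0$ and a $C^1$ neighbourhood $\mathcal U$ of $X$ with the following property. The regularizations $Y_\epsilon$, for*

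$$Y\in\mathcal U,\qquad 0<\epsilon\le\epsilon_0,\qquad \phi=(1-\lambda)\phi_0+\lambda\phi_1,\quad 0\le\lambda\le1,$$

*satisfy Axiom A and the strong transversality condition. They are all $C^1$ structurally stable, and they are all topologically equivalent to one another.*

No assumption is made on the order of the tangencies outside $T$, and the recurrent set need not consist of finitely many orbits.

We shall often reverse time. Replacing $X$ by $-X$ exchanges $\Sigma_a$ and $\Sigma_r$ and leaves $\alpha,\beta,g,\Phi$ unchanged, so it preserves the hypotheses of the theorem.

## 3. The sliding vector field and singular canards

Along a sliding arc we have $a=-ub$. Differentiation gives

$$\dot b=\beta(x,u),\qquad b\,\dot u=-\Phi(x,u).\tag{3.1}$$

So the roots of $\Phi$ are the directions in which sliding arcs can pass through a two-fold $q$.

For $n=3$, the desingularized sliding field $-bX_{sl}$ has an equilibrium at $q$. A root $u_0$ gives the eigenline $a=-u_0b$, with eigenvalue $-\beta(u_0)$, and the other eigenvalue is $g(u_0)$. In the language of [13], the singular canard is primary if $\beta(u_0)>0$ and faux if $\beta(u_0)<0$. Having no funnel means that a primary canard, if present, belongs to a saddle or is the strong canard of a node. These are exactly the locally unique primary canards of [13].

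**Lemma 3.1.** *At a root $u_0$ of $\Phi$ we have $\beta(u_0)g(u_0)\ne0$. If $q$ has no funnel, at most one root in $(-1,1)$ has $\beta>0$. At such a root, either $g(u_0)>0$ or $(u-u_0)\Phi(u)>0$ for all $u\in[-1,1]\setminus\{u_0\}$.*

*Proof.* We have $D=\alpha\,Bb-\beta\,Ba$ for every $u$. At a root $\alpha=-u_0\beta$, so $D=-\beta(u_0)g(u_0)$. At most one root of $\Phi$ has $\Phi'>0$, which gives the second claim.

Suppose that $g(u_0)<0$ and that $\Phi$ has a second root $u_1$. Then $\Phi'(u_1)=-\Phi'(u_0)<0$ and

$$\beta(u_1)=\beta(u_0)-(u_0-u_1)Bb=\beta(u_0)-\Phi'(u_0)=-g(u_0)>0 .$$

As there is no funnel, $u_1\notin[-1,1]$. So $u_0$ is the only root in $[-1,1]$. ∎

**Lemma 3.2.** *Let $q$ be a two-fold.*

*(a) Suppose that a solution stays close to $q$ on $[t_1,t_2]$ and avoids $T$ on $[t_1,t_2)$. If $x(t_1)\in\bar\Sigma_a$ and $x(t_2)\in\Sigma$, then $x\in\Sigma_a$ on $(t_1,t_2)$.*

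*(b) Along a sliding arc that ends at $q$, $u$ converges to a root $u_0\in(-1,1)$ of $\Phi$. If the arc lies in $\Sigma_a$, then $\beta(u_0)>0$.*

*Proof.* (a) In $\Sigma_a$ the solution can only slide. Consider a point of $\bar\Sigma_a\setminus\Sigma_a$, say with $X^+f=0<X^-f$. The forward solution from it is unique. If $\Phi(1)>0$, it follows $X^+$, along which $\ddot f>0$, so it does not return to $\Sigma$ near $q$. If $\Phi(1)<0$, then $X_{sl}$ points strictly into $\Sigma_a$. In that case the solution enters $\Sigma_a$, and the point cannot be reached from $\Sigma_a$. This proves (a).

(b) Let the arc end at $t=0$. Since $|b|\le C|t|$, the time $s=\int dt/|b|$ tends to infinity. By (3.1), $du/ds=\pm\Phi(q,u)+o(1)$. So $u$ eventually crosses any level with $\Phi\ne0$ in one direction only, and it converges to a root. In $\Sigma_a$, $b$ tends to zero from below, so $\beta(u_0)\ge0$. By Lemma 3.1, $\beta(u_0)\neq0$. ∎

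## 4. Regularization

### 4.1. A criterion for structural stability

An *adjoint solution* of a $C^1$ vector field $Z$ is a covector that is transported by the flow, so that $\dot p=-p\,DZ$ in coordinates. The number $p\cdot Z$ is constant along it.

The next lemma is the form of Mañé's criterion that we need. We include a proof because equilibria require some care.

**Lemma 4.1.** *Suppose that no orbit of $Z$, stationary or not, carries a non-zero adjoint solution that is bounded on $\mathbb R$ and has $p\cdot Z=0$. Then $Z$ satisfies Axiom A and strong transversality, and is $C^1$ structurally stable.*

*Proof.* Consider the two linear flows on $T^*M$ defined by

$$\dot p=-p\,DZ\pm(p\cdot Z)\,Z^\flat ,$$

where $Z^\flat$ is the covector dual to $Z$. For these flows $H=p\cdot Z$ satisfies $\dot H=\pm|Z|^2H$.

Take the minus sign, and let $p$ be bounded for $t\le0$. If $H(0)\ne0$, then $|H|\ge|H(0)|$ for $t\le0$. So $|Z|$ is bounded below, and $|H|$ grows exponentially as $t\to-\infty$, a contradiction. Thus the backward bounded vectors of the minus flow form the set $U$ of backward bounded adjoint solutions with $p\cdot Z=0$. Similarly, the forward bounded vectors of the plus flow form the set $S$ of forward bounded adjoint solutions with $p\cdot Z=0$. By hypothesis $S\cap U=0$, and neither flow has a non-zero bounded orbit.

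Now a linear flow over a compact chain recurrent base that has no non-zero bounded orbit is hyperbolic [4, 20]. That is, its forward and backward bounded vectors form complementary continuous subbundles, on which the flow decays exponentially. Hence $S$ and $U$ are continuous bundles over the chain recurrent set $\mathcal R$ of $Z$.

At an equilibrium both flows equal the adjoint flow. So the equilibrium is hyperbolic and $\dim S+\dim U=n$. At a regular point $S$ and $U$ lie in $Z^\perp=\{p\cdot Z=0\}$, so $\dim S+\dim U\le n-1$. Therefore the equilibria are isolated in $\mathcal R$.

On the rest of $\mathcal R$, intersect the hyperbolic splitting of the minus flow with $Z^\perp$. Since $U\subset Z^\perp$, this gives $Z^\perp=S\oplus U$. The adjoint flow on $Z^\perp$ is dual to the linear Poincaré flow, which is therefore hyperbolic. Over a compact invariant set without equilibria, this implies that the set is hyperbolic [6]. Thus $\mathcal R$ is hyperbolic, and $Z$ satisfies Axiom A [10].

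Finally, a covector that annihilates the tangent spaces of the stable and unstable manifolds of orbits annihilates $Z$ and decays in both time directions. It is therefore zero, which is strong transversality. Structural stability follows from Robinson's theorem [19]. ∎

**Remark 4.2.** Conversely, a structurally stable field satisfies Axiom A and strong transversality [12]. Then $Z$ and the forward and backward decaying vectors span each tangent space, and a bounded adjoint solution with $p\cdot Z=0$ annihilates them all. So Definition 2.2 is necessary and sufficient when $\Sigma=\emptyset$.

### 4.2. The adjoint equation of the regularized system

We argue by contradiction, and so we consider sequences. Let $Y_k\to X$ in $C^1$, let $\epsilon_k\to0$, and let $\phi_k\to\phi$ within the segment $[\phi_0,\phi_1]$. Let $Z_k$ be the corresponding regularization, $x_k$ an orbit of $Z_k$, and $p_k$ an adjoint solution along $x_k$.

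In formulas we drop $k$, and evaluate the quantities $A,B,a,b,\dots$ of $Y_k$ along $x_k$. The sets $T,\Sigma_a,\dots$ always refer to $X$. We pass to subsequences freely, and $C,c>0$ denote constants independent of $k$.

Put $y=f(x)$, $u=\phi(y/\epsilon)$, $\kappa=\epsilon^{-1}\phi'(y/\epsilon)$ and $\eta=p\cdot B$. Then

$$\dot y=a+ub,\qquad \dot u=\kappa\dot y,\tag{4.1}$$

$$\frac{d}{dt}(p\cdot V)=p\cdot\big([A,V]+u[B,V]\big)-\kappa\eta\,Vf .\tag{4.2}$$

In particular, $V=B$ gives

$$\dot\eta=p\cdot[A,B]-\kappa b\,\eta .\tag{4.3}$$

We use only the following properties of $\kappa$. It satisfies $0\le\kappa\le C/\epsilon$. It tends to zero uniformly outside any neighbourhood of $\Sigma$. And $\kappa\ge c/\epsilon$ while $u$ stays in a compact subset of $(-1,1)$.

A subsequence of $x_k$ converges locally uniformly, with $u_k$ converging weak-$*$. The limit $(x,u)$ is a solution of (1.1).

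## 5. Crossing, sliding and tangencies

In this section we study $p_k$ away from $T$.

**Lemma 5.1.** *Every point outside $T\cup\bar\Sigma_a$ has a neighbourhood with the following property. If $k$ is large and $x_k$ stays in it on $[t,t']$, where $t'\le t+1$, then*

$$|p_k(t')|\le C|p_k(t)|.$$

*The same holds with $t,t'$ exchanged in this inequality for points outside $T\cup\bar\Sigma_r$. In both cases $\int_t^{t'}\kappa|\eta|\le C\sup_{[t,t']}|p_k|$.*

*Proof.* By (4.2), $|\dot p|\le C(1+\kappa)|p|$. Off $\Sigma$, $\kappa$ is bounded. Near a crossing point $\dot y$ has a fixed sign and $|\dot y|\ge c$, so (4.1) gives $\int\kappa\le2/c$. Gronwall's inequality settles both cases, in both time directions.

Suppose next that $b>0$ at the point. Choose local fields $V_1,\dots,V_{n-1}$ spanning $\ker df$. Then $|p|$ is comparable to $|\eta|+\sum|p\cdot V_j|$. By (4.2) and (4.3),

$$\Big|\frac d{dt}(p\cdot V_j)\Big|\le C|p|,\qquad \frac d{dt}|\eta|\le C|p|-\kappa b|\eta| .$$

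This gives the forward bound and, on integration, the bound for $\int\kappa|\eta|$. The case $b<0$ follows by reversing time. ∎

**Lemma 5.2.** *If $x\in\Sigma_a\cup\Sigma_r$ on an open interval, then $u_k\to u=-a/b$ locally uniformly there.*

*Proof.* We may assume that $b<0$. Fix $t_0$ and a small $\delta>0$. For $t$ near $t_0$ and $k$ large, (4.1) gives $\dot y_k\le-c$ when $u_k\ge u(t_0)+\delta$, and $\dot y_k\ge c$ when $u_k\le u(t_0)-\delta$. Since $y_k\to0$ uniformly, the orbit enters the strip $|u_k-u(t_0)|\le\delta$ in time $o(1)$ and stays there. ∎

**Proposition 5.3.** *Let $x$ avoid $T$ on an open interval $I$. Suppose that $p_k$ is locally uniformly bounded on $I$ and that $p_k\cdot Z_k\to0$ uniformly. Then a subsequence of $p_k$ converges pointwise to a costate $p$. If $|p_k(t_k)|\ge c$ for some $t_k$ in a compact subset of $I$, then $p$ is not zero almost everywhere.*

*The same holds if $x_k$ and $p_k$ have jumps, provided that these tend to zero and occur at times at least a fixed distance apart.*

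*Proof.* By Lemma 5.1 the measures $\kappa\eta\,dt$ are locally uniformly bounded. We may assume that they converge weakly to a measure $\mu$, which is supported where $x\in\Sigma$. By (4.2), $p_k$ has locally uniformly bounded variation. Helly's theorem gives a pointwise limit $p$. Since $p_k\to p$ boundedly and $u_k\to u$ weak-$*$, we obtain (C1) and (C2) in the limit.

On compact parts of a sliding interval, Lemma 5.2 gives $\kappa|b|\ge c/\epsilon$. Integrating (4.3) in its contracting time direction shows that $\eta_k\to0$. This is (C3).

Suppose that $b<0$ at $x(t)$, and take $s<t<s'$ close to $t$. By (4.3),

$$\eta_k(s)=\theta_k\,\eta_k(s')+O(s'-s),\qquad \theta_k=\exp\int_s^{s'}\kappa b\in(0,1].$$

Letting $k\to\infty$ and then $s,s'\to t$ gives (C4). The case $b>0$ is symmetric.

Now let $t_k\to t_0$. One of the two bounds in Lemma 5.1 applies near $x(t_0)$. It gives $|p|\ge c/C$ on an interval on one side of $t_0$.

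Jumps contribute only $o(1)$ to these estimates. For (C3) we use the intervals between the limiting jump times. ∎

### 5.1. Conclusions when there are no two-folds

*Proof of Theorem 2.4 when $T=\emptyset$.* We claim that the hypothesis of Lemma 4.1 holds for all $Y_\epsilon$, once $\mathcal U$ and $\epsilon_0$ are small. Otherwise there are sequences as in Section 4.2 with $p_k\cdot Z_k=0$ and $\sup|p_k|=1$. After a time shift, $|p_k(0)|\ge\frac12$. Proposition 5.3 then gives a non-zero bounded costate on $\mathbb R$, contrary to transversality.

So every $Y_\epsilon$ is structurally stable. Take $\mathcal U$ convex. The map $(Y,\epsilon,\lambda)\mapsto Y_\epsilon$ is continuous into the space of $C^1$ vector fields, and its domain is connected. The topological type is locally constant, and hence constant. ∎

## 6. The two-fold singularity

We now assume the hypotheses of Theorem 2.4 with $T\ne\emptyset$. The new difficulty is that $p_k$ might concentrate near $T$ and leave no trace in the limit.

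Since $D\ne0$, at each $q\in T$ some linear combination $\ell$ of $a$ and $b$ satisfies $X^\pm\ell>0$. The function $\ell$ vanishes on $T$ and increases at a positive rate along all nearby solutions. By compactness there are $\delta_0,\delta_1>0$ with the following property. A solution with $\operatorname{dist}(x(0),T)\le\delta_0$ meets $T$ at most once on $[-\delta_1,\delta_1]$, and $\operatorname{dist}(x(\pm\delta_1),T)>\delta_0$.

Suppose that each $p_k$ is non-zero and bounded on $\mathbb R$, with $p_k\cdot Z_k=0$. For large $k$ the number

$$m_k=\sup\{|p_k(t)|:\operatorname{dist}(x_k(t),T)\ge\delta_0\}$$

is then finite and positive. Most of this section is devoted to the following estimate.

**Proposition 6.1.** *For every $\delta>0$ there is $C$ such that, for large $k$, $|p_k(t)|\le Cm_k$ whenever $\operatorname{dist}(x_k(t),T)\ge\delta$.*

Suppose that this fails. After a time shift, there is an interval $J=[t^-,t^+]$ with these properties:

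- the limit solution $x$ meets $T$ at most once on $J$;
- $|p_k|\le m_k$ near $t^\pm$;
- $|p_k(t_1)|/m_k\to\infty$ for some $t_1\in J$ with $x(t_1)\notin T$.

If $x$ avoids $T$ on $J$, apply Proposition 5.3 to $p_k/\max_J|p_k|$. The limit is a non-zero costate that vanishes near $t^\pm$. Extending it by zero contradicts transversality.

So we may assume that $x(0)=q\in T$ and, reversing time if necessary, that $t_1<0$. We show first that $x$ is a primary singular canard near $t=0$, and then that this is impossible too.

### 6.1. An invariant cone

Choose coordinates $(y,w)$ near $q$ with $y=f$. Write $B=b\,\partial_y+G$ and $p=R\,dy+\pi$, where $G$ and $\pi$ have only $w$-components. Put $P=\pi\cdot G$, so that $\eta=P+bR$. The adjoint equation gives

$$\begin{aligned}
\dot R&=-\kappa(P+bR)+O(|R|+|\pi|),\\
\dot P&=-(Ga+uGb)\,R+O(|\pi|),\\
\dot\pi&=O(|R|+|\pi|).
\end{aligned}\tag{6.1}$$

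At $q$ the coefficient $Ga+uGb$ equals $g(u)$. Fix $\vartheta>0$ with $\vartheta|G|\le\frac14$, and define the cone

$$\mathcal C=\{|\pi|\le\vartheta|b||R|\}.$$

In $\mathcal C$ we have $|P|\le\frac14|b||R|$.

**Lemma 6.2.** *There is $K$ such that, while $b<0$ and $\kappa b^2\ge K$, the cone $\mathcal C$ is forward invariant and*

$$\frac d{dt}\log|R|\ge\tfrac23\kappa|b|\quad\text{in }\mathcal C.$$

*The same holds in backward time while $b>0$ and $\kappa b^2\ge K$.*

*Proof.* Let $b<0$. In $\mathcal C$, (6.1) gives $\frac d{dt}|R|\ge(\frac34\kappa|b|-C)|R|$. Since $\dot b$ is bounded, on the boundary of $\mathcal C$ we have

$$\frac d{dt}\big(\vartheta|b||R|-|\pi|\big)\ge\big(\tfrac34\vartheta\kappa b^2-C\big)|R| .$$

Both claims follow for large $K$, because $b$ is bounded. ∎

### 6.2. The limit solution is a singular canard

Put $M_k(t)=\max_{[t^-,t]}|p_k|$. We claim:

$$\text{for every }t_2\in[t_1,0)\text{ there is }t_3\in(t_2,0)\text{ with }\limsup_k M_k(t_3)/M_k(t_2)=\infty.\tag{6.2}$$

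Otherwise $p_k/M_k(t_2)$ is locally uniformly bounded on $(t^-,0)$. By Proposition 5.3 it converges to a non-zero costate. This costate vanishes near $t^-$, since $M_k(t_2)/m_k\to\infty$. Extend it by zero into the past. As $x(t)\to T$ when $t\to0$, it is bounded in the sense of Section 2. This contradicts transversality and proves (6.2).

By (6.2) and Lemma 5.1, $x$ meets $\bar\Sigma_a$ at negative times arbitrarily close to $0$. By Lemma 3.2, $x\in\Sigma_a$ on some interval $(t_0,0)$, and $u(t)$ tends to a root $u_0$ with $\beta(u_0)>0$.

Now apply (6.2) with $t_2\in(t_0,0)$ close to $0$, and pass to a subsequence along which the ratio tends to infinity. On compact subintervals of $(t_0,0)$ we have $b\le-c$ and, by Lemma 5.2, $\kappa\ge c/\epsilon$. So Lemma 6.2 applies there.

While $p_k\notin\mathcal C$ we have $|R|\le C|\pi|$, and (6.1) shows that $|p_k|$ grows by at most a bounded factor. Hence $p_k$ enters $\mathcal C$ before $t_3$. From then on $|p_k|$ is comparable to $|R|$, which increases. In particular $|p_k(t_3)|\ge cM_k(t_3)\ge cm_k$.

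Fix $t_4\in(t_3,0)$. The growth rate in Lemma 6.2 gives a constant $c_1>0$ such that, for each fixed $t\in[t_4,0)$ and all large $k$,

$$p_k(t)\in\mathcal C,\qquad |p_k(t)|\ge e^{c_1/\epsilon}\,m_k .\tag{6.3}$$

The constant $c_1$ does not depend on $t$.

On the other hand, $|\dot p_k|\le C|p_k|/\epsilon$ everywhere. So, for small $\tau>0$,

$$|p_k(\tau)|\ge e^{(c_1-2C\tau)/\epsilon}\,m_k ,$$

and $|p_k(\tau)|/m_k\to\infty$. We can therefore repeat the whole argument in backward time.

It follows that $x\in\Sigma_r$ for small $t>0$, and that $p_k(t)\in\mathcal C$ for each such $t$ and large $k$. As $t\to0+$, $u(t)$ tends to a root with $\beta>0$. By Lemma 3.1 this root is again $u_0$.

### 6.3. The regularized orbit follows the canard

**Lemma 6.3.** $\displaystyle\lim_{\tau\to0}\ \limsup_{k\to\infty}\ \sup_{|t|\le\tau}|u_k(t)-u_0|=0$.

*Proof.* Let $u_\pm=u_0\pm\delta$, with $\delta$ small. Since there is no funnel, $\pm\Phi(u_\pm)>0$. By Lemma 5.2, $u_k(\pm\tau)\in(u_-,u_+)$ for $\tau$ small and $k$ large. Below, $o(1)$ denotes a quantity that is small for such $\tau$ and $k$. We show that $u_k\ge u_-$ on $[-\tau,\tau]$; the bound $u_k\le u_+$ is symmetric. There are two cases, by Lemma 3.1.

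Suppose that $(u-u_0)\Phi(u)>0$ for $u\ne u_0$. From (4.1),

$$\ddot y=\Phi(x,u)+\kappa b\,\dot y .$$

If $u_k<u_-$ somewhere, then $y$ has an interior minimum with $u_k<u_-$. There $\ddot y=\Phi(u_k)+o(1)<0$, which is impossible.

Suppose instead that $g(u_0)>0$, so that $g(u_-)>0$. Let $(s_1,s_2)$ be a component of $\{u_k<u_-\}$, and put $v=a+u_-b$. At $s_1$ and $s_2$ we have $v=\dot y$, so $v(s_1)\le0\le v(s_2)$. But on $(s_1,s_2)$

$$\dot v=\Phi(u_-)+(u_k-u_-)\,g(u_-)+o(1)<0 ,$$

a contradiction. ∎

### 6.4. Dynamics in the scaling chart

From now on $\beta$ and $g$ denote their values at $(q,u_0)$. Thus $\beta>0$, $g\ne0$ and $\beta+g>0$.

Fix a small $\tau$. By Lemma 6.3, $\kappa\ge c/\epsilon$ and $\dot b\ge\beta/2$ on $[-\tau,\tau]$. So $b$ has a single zero $t_k$ there, and $t_k\to0$. Introduce

$$t=t_k+\sqrt\epsilon\,s,\qquad P=\sqrt\epsilon\,\hat P,\qquad \pi=\sqrt\epsilon\,\hat\pi .$$

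Lemma 6.3 shows that, locally uniformly in $s$,

$$\epsilon\kappa\to\hat\kappa=\phi'(\phi^{-1}(u_0))>0,\qquad b/\sqrt\epsilon\to\beta s .$$

There is $s_0$, independent of $k$, such that $\kappa b^2\ge K$ when $|s|\ge s_0$ and $|t|\le\tau$. Since $p_k(\pm\tau)\in\mathcal C$, Lemma 6.2 gives $p_k\in\mathcal C$ for all these $s$.

Normalize $p_k$ so that $|R|=1$ at $s=-s_0$. Then $\hat\pi$ is bounded there. In the variables $(R,\hat\pi)$ and the time $s$, (6.1) is a linear system with locally bounded coefficients. So a subsequence converges, locally uniformly, to a solution of

$$R'=-\hat\kappa(\hat P+\beta sR),\qquad \hat P'=-gR,\qquad R\not\equiv0 .$$

Put $\omega=\hat\kappa\beta$. In the limit, Lemma 6.2 gives

$$|R|\le Ce^{-\omega s^2/3},\qquad |\hat P|\le\tfrac14\beta|s||R|\qquad\text{for }|s|\ge s_0 .$$

Eliminating $R$, we find $\hat P''+\omega s\hat P'-\hat\kappa g\hat P=0$. So $W=e^{\omega s^2/4}\hat P$ satisfies the Weber equation

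$$W''=\big(\tfrac14\omega^2s^2+\tfrac12\omega+\hat\kappa g\big)W .$$

Both $W$ and $W'$ have Gaussian decay. Multiplying by $W$ and integrating, we obtain

$$\int_{\mathbb R}\big(W'+\tfrac12\omega sW\big)^2\,ds+\hat\kappa(\beta+g)\int_{\mathbb R}W^2\,ds=0 .$$

Since $\beta+g>0$, we have $W\equiv0$. Since $g\neq0$, we also have $R\equiv0$. This contradiction proves Proposition 6.1. ∎

### 6.5. Conclusions on the two-fold

*Proof of Theorem 2.4.* Suppose that the hypothesis of Lemma 4.1 fails along a sequence $Z_k$. Normalize $m_k=1$, and shift time so that $\operatorname{dist}(x_k(0),T)\ge\delta_0$ and $|p_k(0)|\ge\frac12$. Let $I$ be the component of $\{t:x(t)\notin T\}$ containing $0$.

By Proposition 6.1, $p_k$ is locally uniformly bounded on $I$. By Proposition 5.3, a subsequence converges to a non-zero costate on $I$. This costate is bounded, again by Proposition 6.1, which contradicts transversality. The proof ends as in Section 5.1. ∎

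## 7. Shadowing

Theorem 2.4 compares regularizations with one another. We now compare them with the Filippov system.

**Theorem 7.1.** *Let $X$ be transversal with $T=\emptyset$, and let $\phi$ be a Sotomayor–Teixeira function. There are $C,\epsilon_0>0$ such that the following holds for $0<\epsilon\le\epsilon_0$. For every solution $x:\mathbb R\to M$ there are an orbit $x_\epsilon$ of $X_\epsilon$ and a Lipschitz time change $h$ with*

$$\sup_{t\in\mathbb R}\operatorname{dist}\big(x(t),x_\epsilon(h(t))\big)\le C\epsilon,\qquad |h'-1|\le C\epsilon .$$

*Conversely, for every orbit $x_\epsilon$ there are $x$ and $h$ with these properties.*

The order $\epsilon$ is optimal, since regularization moves a pseudo-equilibrium to the level $f\approx\epsilon\,\phi^{-1}(u)$. The theorem includes solutions that slide on $\Sigma_r$ for an arbitrarily long time.

In the next lemma, $\epsilon=0$ stands for the Filippov system.

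**Lemma 7.2.** *Every point has a neighbourhood with the following property. Let $x,\tilde x$ be solutions for small parameters $\epsilon,\tilde\epsilon\ge0$ that stay in it on an interval of length at most one. Then*

$$\operatorname{dist}(x(t),\tilde x(t))\le C(d+\epsilon+\tilde\epsilon),$$

*where $d$ is their distance at one end of the interval. Which end is used depends only on the neighbourhood.*

*Proof.* Off $\Sigma$ this is Gronwall's inequality. Near a crossing point, use Gronwall's inequality until one of the curves has reached or passed its transition layer. Both curves have passed their layers after a further time $O(d+\epsilon+\tilde\epsilon)$, and then Gronwall's inequality applies again.

If $b<0$, choose coordinates $(y,w)$ with $B=-\partial_y$ and $\Sigma=\{y=0\}$. The equations become

$$\dot w=A_w(y,w),\qquad \dot y=A_y(y,w)-u,$$

where $u=\operatorname{sign}y$ for $|y|>C_0\epsilon$. Put $\rho=C_0(\epsilon+\tilde\epsilon)$. If $y-\tilde y>\rho$, then $u=1$ or $\tilde u=-1$, so $u\ge\tilde u$. The same holds with the two curves exchanged. Therefore

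$$\Delta=|w-\tilde w|+\max(|y-\tilde y|-\rho,0)$$

satisfies $\dot\Delta\le C(\Delta+\rho)$, which gives the bound from the left end. For $b>0$, reverse time. ∎

Fix $\tau>0$ so small that any two nearby solution arcs of duration at most $2\tau$ lie in one neighbourhood where Lemmas 5.1 and 7.2 apply. Let $\Psi_t$ be the flow of $X_\epsilon$.

**Lemma 7.3.** *There are $L,d_0,\epsilon_0>0$, independent of $N$, with the following property. Suppose that $0<\epsilon\le\epsilon_0$ and that points $z_0^0,\dots,z_N^0$ satisfy $\operatorname{dist}(\Psi_\tau(z^0_{j-1}),z^0_j)\le d\le d_0$. Then there are points $z_j$ and times $\tau_j$ with*

$$\Psi_{\tau_j}(z_{j-1})=z_j,\qquad \operatorname{dist}(z_j,z_j^0)\le2Ld,\qquad |\tau_j-\tau|\le2Ld .$$

*Proof.* Use normal coordinates in a ball of fixed radius about each $z_j^0$. For $\zeta=(z_j,\tau_j)_j$ put $e_j(\zeta)=\Psi_{\tau_j}(z_{j-1})-z_j$. We use maximum norms for $\zeta$ and $e$, and write $\zeta^0=(z_j^0,\tau)_j$.

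*Step 1: a dual estimate.* Given covectors $\lambda_1,\dots,\lambda_N$ at the ends of the $N$ arcs, let $\lambda_j^0$ be the value at the start of arc $j$ of the adjoint solution ending at $\lambda_j$. Put $\lambda_0=\lambda^0_{N+1}=0$. Then

$$\sum_j\lambda_j\cdot\delta e_j=\sum_j(\lambda^0_{j+1}-\lambda_j)\cdot\delta z_j+\sum_j(\lambda_j\cdot X_\epsilon)\,\delta\tau_j .\tag{7.1}$$

Put $d_j=|\lambda^0_{j+1}-\lambda_j|+|\lambda_j\cdot X_\epsilon|$ for $0\le j\le N$. We claim that

$$\max_j|\lambda_j|\le L_0\max_j d_j\tag{7.2}$$

whenever $\epsilon$ and $\|e\|$ are small and all $\tau_j\in[\tau/2,2\tau]$.

If not, there are sequences with $\max|\lambda_j|=1$, along which $\epsilon$, $\|e\|$ and $\max d_j$ tend to zero. Concatenate the arcs and their adjoint solutions, and continue at both ends by true orbits with $p=0$. By Lemma 5.1, $p$ is uniformly bounded. Shift time so that $|p|=1$ at $t=0$. Proposition 5.3, with jumps, gives a non-zero bounded costate. This proves (7.2).

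*Step 2: uniform surjectivity.* Fix $i$, and apply (7.2) to the covectors $w_j\lambda_j$, where $w_j=e^{-\gamma|j-i|}$. For small $\gamma$ their defects are at most $2w_jd_j+2\gamma w_j|\lambda_j|$. If $4\gamma L_0\le1$, the last term can be absorbed, and

$$|\lambda_i|\le4L_0\sum_j e^{-\gamma|j-i|}d_j .$$

Summing over $i$ gives $\sum|\lambda_j|\le L\sum d_j$. By (7.1) and duality, the equation $De(\zeta)\,\delta\zeta=v$ has a solution with $\|\delta\zeta\|\le L\|v\|$ for every $v$.

*Step 3: the nonlinear equation.* Minimize

$$F(\zeta)=\|e(\zeta)\|+\|\zeta-\zeta^0\|/(2L)$$

over the set where $F\le d$. This set is compact and contains $\zeta^0$. For small $d_0$, all its points $z_j$ and $\Psi_{\tau_j}(z_{j-1})$ lie well inside the coordinate balls. If $e\ne0$ at a minimizer, Step 2 with $v=-e$ gives a direction in which $F$ decreases at rate at least $\|e\|/2$. So $e=0$ there, and $\|\zeta-\zeta^0\|\le2Ld$. ∎

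*Proof of Theorem 7.1.* Let $x$ be a solution. On each interval $[j\tau,(j+1)\tau]$, take the orbit of $X_\epsilon$ through the end point prescribed by Lemma 7.2. These arcs form a broken orbit with jumps $O(\epsilon)$.

Apply Lemma 7.3 to a finite part of it. We obtain a true orbit whose points $z_j$ are within $O(\epsilon)$ of $x(j\tau)$. By Lemma 7.2 the arcs between them are also $O(\epsilon)$-close to those of $x$. Take $h$ piecewise linear with slopes $\tau_j/\tau$. Letting the finite part exhaust $\mathbb R$ and using compactness proves the first claim.

For the converse, apply the same construction to an orbit of $X_\epsilon$, using the flow of $X_{\tilde\epsilon}$ with $\tilde\epsilon<\epsilon$. The estimates are $O(\epsilon)$ uniformly in $\tilde\epsilon$. As $\tilde\epsilon\to0$, a subsequence of the shadowing orbits converges to a Filippov solution. ∎

## 8. Morse–Smale systems

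In this section we give transversality a geometric form, and show that it is typical when the recurrence is simple.

We say that $X$ has *finite contact* if at each point of $\Sigma$, and for each sign, some derivative $(X^\pm)^jf$ with $j\ge1$ is non-zero. This is an open and dense condition in the $C^\infty$ topology.

A *critical element* is one of the following:

- an equilibrium of $X^\pm$ in $\{\pm f>0\}$;
- a zero of $X_{sl}$ in $\Sigma_a\cup\Sigma_r$;
- a periodic solution which, for $X$ or for $-X$, avoids $T\cup\bar\Sigma_r$ and meets $\bar\Sigma_a\setminus\Sigma_a$ only where a sliding arc ends at a visible fold.

A fold of $X^\pm$ is visible if $\pm X^\pm X^\pm f>0$. In the last case, solutions near the cycle are unique in one time direction and follow the same sequence of arcs. They define a smooth return map, which need not be invertible. The cycle is *hyperbolic* if this map has no multiplier of modulus one. For zeros of $X^\pm$ and $X_{sl}$, hyperbolicity has its usual meaning.

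A point is *chain recurrent* if it lies on closed chains of solution arcs, with durations in $[1,2]$ and arbitrarily small jumps.

**Theorem 8.1.** *Suppose that $X$ has finite contact and that its chain recurrent set is a finite union of hyperbolic critical elements. Suppose also that either $T=\emptyset$, or $n=3$ and every point of $T$ is a two-fold with no sector. These assumptions are open in the $C^\infty$ topology, and transversal systems are dense among the systems that satisfy them.*

So, for given $\phi_0$ and $\phi_1$, the conclusion of Theorem 2.4 holds on an open and dense subset of this class.

### 8.1. Stable and unstable directions

An *arc* is a piece of orbit of $X^\pm$ with interior in $\{\pm f>0\}$, or of $X_{sl}$ with interior in $\Sigma_a\cup\Sigma_r$. Consecutive arcs meet at *junctions*, which lie in $\Sigma$.

**Lemma 8.2.** *If $X$ has finite contact, a solution that avoids $T$ on a compact interval consists of finitely many arcs there.*

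*Proof.* We show that $x$ is a single arc on each side of any time, say $t=0$. This is clear unless $x(0)$ is a tangency. By symmetry we may assume that $X^+f=0<X^-f$ there.

Near $x(0)$, $f$ increases while it is negative. So either $f<0$ on the side in question, which gives a single arc, or $f\ge0$ on that side. In the second case put $\psi_j=(X^+)^jf$. Then $\dot x=X^++O(\psi_1)$, because $(1-u)b=\psi_1$ almost everywhere on $\Sigma$. Hence

$$\dot\psi_j=\psi_{j+1}+O(\psi_1).$$

Let $m$ be the first index with $\psi_m(x(0))\ne0$. Repeated integration gives

$$\psi_1(x(t))=\big(\psi_m(x(0))+o(1)\big)\,t^{m-1}/(m-1)!\,.$$

So $\psi_1$ has a fixed sign on that side. If it is positive, $f$ is strictly increasing. If it is negative, every point of $\Sigma$ that is met lies in $\Sigma_a$, and the solution slides from then on. Either way there is a single arc near $t=0$. ∎

A *variation* along such a solution is a vector $\xi(t)$ that solves the variational equation of the relevant field on each arc, and is tangent to $\Sigma$ on sliding arcs. At each junction we require that

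$$\xi(t-)+\tau^-\dot x(t-)=\xi(t+)+\tau^+\dot x(t+)\in T\Sigma$$

for some real $\tau^\pm$. This is the linearization of a family of curves with the same sequence of arcs.

Let $E^s(t)$ be spanned by the values $\xi(t)$ of the variations on $[t,\infty)$ that tend to zero along a sequence of times $t_k\to\infty$, with $x(t_k)$ bounded away from $T$. If the solution reaches $T$ after $t$, put $E^s(t)=0$. Define $E^u(t)$ in the same way in backward time.

**Proposition 8.3.** *Let $X$ have finite contact. A bounded costate annihilates $E^s(t)+E^u(t)+\mathbb R\dot x(t)$. Consequently $X$ is transversal if, along every solution and at every interior time of an arc, this sum is $TM$, or $T\Sigma$ on a sliding arc.*

*Proof.* On an arc of $X^\pm$, a costate is an adjoint solution. On a sliding arc, let $V$ be tangent to $\Sigma$. Then

$$[X_{sl},V]=[A,V]+u[B,V]-(Vu)B,\qquad u=-a/b .$$

By (C1) and (C3), $p|_{T\Sigma}$ is an adjoint solution of $X_{sl}$. It determines $p$, since $p\cdot B=0$ and $b\ne0$. At a junction $p$ jumps by a multiple of $df$, and $p\cdot\dot x=0$ on both sides. Hence $p\cdot\xi$ is constant for every variation. If $p$ is bounded and $\xi$ decays, this constant is zero. ∎

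Along a hyperbolic critical element the spanning condition holds. Along a connecting solution with generic junctions, it says that the stable and unstable manifolds meet transversally.

### 8.2. Solutions that end at a two-fold

**Lemma 8.4.** *Let $n=3$, and let $q$ be a two-fold with no sector. Every solution that ends or starts at $q$ does so along one of finitely many arcs. These depend smoothly on $X$.*

*Proof.* By time reversal it suffices to consider solutions that end at $q$, at $t=0$.

Suppose that $x$ meets $\bar\Sigma_a\cup\bar\Sigma_r$ at times arbitrarily close to $0$. By Lemma 3.2 and its time reversal, $x$ ends with a sliding arc, along which $u$ tends to a root $u_0$. Since $D\ne0$, the functions $a,b$ are coordinates on $\Sigma$ near $q$. After the blow up $a=-ub$ and multiplication by $b$, (3.1) becomes

$$b'=b\beta,\qquad u'=-\Phi .$$

The point $(0,u_0)$ has eigenvalues $\beta(u_0)$ and $-\Phi'(u_0)$, so it is a hyperbolic saddle. The arc lies on the separatrix transverse to $b=0$.

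Otherwise $x$ only crosses $\Sigma$ near $t=0$. If it does so finitely often, it ends on the orbit of $X^+$ or $X^-$ through $q$. It remains to exclude infinitely many crossings.

In that case $\Phi(1)<0<\Phi(-1)$. Put

$$c_+=X^-X^+f/|\Phi(1)|,\qquad c_-=-X^+X^-f/\Phi(-1),$$

evaluated at $q$, and let $\tau_j$ be the durations of the arcs. At the two ends of an $X^+$ arc, $X^+f=\pm(\frac12+o(1))|\Phi(1)|\tau_j$. On an $X^-$ arc, $X^+f$ changes at the rate $X^-X^+f$. The same reasoning applies to $X^-f$. So, with $r_j=\tau_{j+1}/\tau_j$, the numbers $r_j+1/r_{j-1}$ tend to $2c_+$ and $2c_-$ along alternate indices.

Thus $r_j$ is bounded above and away from zero, and $c_\pm>0$. Since

$$(r_j+1/r_{j-1})(r_{j+1}+1/r_j)\ge4\sqrt{r_{j+1}/r_{j-1}},$$

we obtain $c_+c_-\ge1$.

On the other hand, $\Phi$ has a root $u_0\in(-1,1)$ with $\Phi'(u_0)<0$. As there is no sector, $\beta(u_0)<0$. Hence $\alpha+\beta<0<\alpha-\beta$ at $u_0$. With $\sigma=(1+u_0)/2$, these inequalities read $(1-\sigma)c_+<\sigma$ and $\sigma c_-<1-\sigma$. They give $c_+c_-<1$, a contradiction. ∎

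### 8.3. Proof of Theorem 8.1

*Step 1: nearby systems.* Let $Y$ be close to $X$. Finite contact persists, as do the two-folds and the hyperbolic critical elements.

Solution arcs of $Y$ of bounded duration are uniformly close to solution arcs of $X$. So the chain recurrent set of $Y$ lies near that of $X$. Each of its points lies on a complete solution made of chain recurrent points, obtained as a limit of closed chains. By hyperbolicity, such a solution is the continuation of a critical element. This proves openness.

Limit sets and periodic solutions are chain recurrent. So a solution of $Y$ visits each point outside the critical elements at most once. Moreover, a maximal solution in $M\setminus T$ begins in a manifold $W^-$ and ends in a manifold $W^+$ from a finite list. The list consists of the arcs of Lemma 8.4 and the local unstable and stable manifolds of the critical elements. For a cycle, we take these near a point that is not a junction, and include the direction of the flow.

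The manifolds $W^\pm$ depend smoothly on $Y$. By Proposition 8.3, bounded costates annihilate their tangent spaces.

*Step 2: equations for connections.* Fix $W^\pm$ and a finite sequence of fields chosen from $Y^+,Y^-,Y_{sl}$, with flows $\Psi^1,\dots,\Psi^N$. There are countably many such choices. For

$$z_0\in W^-,\qquad z_1,\dots,z_{N-1}\in\Sigma,\qquad z_N\in W^+,\qquad \tau_j>0,$$

consider, in local coordinates, the equations

$$e_j=\Psi^j_{\tau_j}(z_{j-1})-z_j=0,\qquad j=1,\dots,N.\tag{8.1}$$

For a sliding arc, the equation is posed in $\Sigma$.

Given covectors $\lambda_j$ at the ends of the arcs, transport them along the arcs by the adjoint flows, and call the result $p$. The sum $\sum\lambda_j\cdot\delta e_j$ vanishes for all $\delta z_j,\delta\tau_j$ exactly when:

- $p\cdot\dot x=0$ on each arc;
- $p|_{T\Sigma}$ is continuous at the junctions;
- $p$ annihilates $TW^\pm$ at the two ends.

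We then call $p$ a *multiplier*. As in Proposition 8.3, $p\cdot\xi$ is constant for every variation $\xi$. A bounded costate restricts to a multiplier.

*Step 3: the equations are regular when $Y$ varies.* Consider a zero of (8.1) that comes from a solution of $Y$ and has at least one arc outside the critical elements. Let $p$ be a multiplier which also annihilates the derivative of $e$ with respect to $Y$. We show that $p=0$.

An arc that is not contained in a critical element has an interior point which the solution visits once and does not accumulate on. Perturb $Y$ near this point. For a sliding arc, add to both $Y^\pm$ the same field tangent to the level sets of $f$, which adds this field to $Y_{sl}$. Such perturbations move the end of the arc in any direction. They affect neither the other arcs nor the germs of $W^\pm$ at $z_0$ and $z_N$. Hence $p=0$ on the arc.

Solutions are unique in at least one time direction on each critical element. So the remaining arcs form an initial block and a final block, each contained in a critical element. Consider the final block, contained in $\Gamma$ and beginning at the junction $z_m$.

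On this block $p$ annihilates the stable directions of $\Gamma$, because it annihilates $TW^+$. The unstable directions of $\Gamma$ extend backwards along $\Gamma$ to variations that are tangent to $\Sigma$ at $z_m$, modulo $\dot x$. Since $p|_{T\Sigma}=0$ at $z_m$, they are annihilated too. By hyperbolicity, $p=0$ on the block. The initial block is treated in the same way.

*Step 4: conclusion.* Let $Y-X$ range over a small ball in a separable Banach space of smooth pairs that is dense in the $C^\infty$ topology. By Step 3, $e$ is a submersion near each zero considered there, as a function of $(z_j,\tau_j,Y)$. Apply the Sard–Smale theorem [21] to the projection of the set of regular zeros onto $Y$. For a residual set of $Y$, and for all the countably many choices in Step 2, none of these zeros has a non-zero multiplier.

Suppose that such a $Y$ had a non-zero bounded costate. By Proposition 8.3, the solution carrying it is not contained in a critical element. Take a segment of this solution from $W^-$ to $W^+$, long enough to contain an arc outside the critical elements and an arc on which the costate is non-zero. This gives a zero of (8.1) with a non-zero multiplier, a contradiction. Hence $Y$ is transversal. ∎

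## 9. Future work

Transversality is a sufficient condition, and we do not claim that it is necessary when $\Sigma\ne\emptyset$. We make no claim about two-folds with a funnel, such as the invisible two-fold of [8] in its diabolo regime. There $\beta+g<0$, and the Weber equation of Section 6.4 has decaying solutions at resonances, as in [13].

For $n\ge4$, Theorem 2.4 allows two-folds, but Definition 2.2 imposes no matching condition across them. A density theorem in this case would need one, together with an analysis of the degenerate points of $T$. It would also be natural to extend Theorem 7.1 to solutions that contain canards.

## 10. Conclusions

We have given a condition on a Filippov system, in any dimension, under which all its monotone regularizations have the same structurally stable phase portrait for small $\epsilon$. For smooth fields the condition is the classical one, and it is dense among the systems of Morse–Smale type in Theorem 8.1. The locally unique canards of [13] fit into this global picture: they may take part in connections and in recurrent motion without making the phase portrait depend on the regularization. When there are no two-folds, the regularized and the Filippov dynamics agree to order $\epsilon$ for all time, up to a small change of speed.
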